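# Exact Heavy-Mass Singularity of the Anderson Orthogonality Exponent in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity with hopping $t_h$ interacts locally with $N$ electrons on a chain, and its quasiparticle weight decays as $N^{-\beta}$. The exponent $\beta$ is computed for a heavy impurity at arbitrary interaction $U$ and density $\rho$. It approaches half of the static exponent at every filling, with a singular correction of order $t_h^p\ln t_h$, where $p>1$ depends on $U$ and $\rho$. The amplitude of a single hop is obtained exactly by factorizing a $2\times2$ Wiener-Hopf symbol. The correction then follows without free parameters (1) at half filling for all $U$, and (2) at $U=\infty$ for $\rho<1/\sqrt2$. For a finite repulsion above half filling, $\beta$ is not a monotonic function of the mass.

## I. Introduction

A static impurity makes the ground state of a Fermi sea orthogonal to the unperturbed one [1]. The quasiparticle weight vanishes as $Z\propto N^{-\beta}$, and the same exponent governs the X-ray threshold [2]. In one dimension this catastrophe survives the recoil of the impurity. For equal impurity and electron masses the exponent is known from the Bethe ansatz [3], and the power law has recently been derived explicitly for the continuum gas [4].

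Castella studied unequal masses on a tight-binding chain [5]. To second order in $U$ he found that $\beta$ drops to half of its static value as soon as the impurity can hop. At strong coupling his variational data depend almost linearly on $t_h$. They extrapolate to about $1/4$ of the equal-mass exponent at both half and third filling. The calculation of Rosch and Kopp [6], as quoted in Ref. [5], gives $1/4$ and $19/56$ for these fillings.

Later work expressed $\beta$ through derivatives of the impurity energy [7–9]. That energy, however, is not known for unequal masses at finite coupling. The theory of quantum diffusion in metals supplies the exponent of the overlap between two impurity positions [10] and the resulting power-law narrowing of the band [11,12]. The exponent $\beta$ depends in addition on how the prefactor of this power law varies with the density.

The present work computes the overlap exactly, including its prefactor, for all $U$ and $\rho$. It then derives the singular mass dependence of $\beta$. Section II gives the model and the results. Section III calculates the amplitude of a single hop, and Section IV sums over all hops.

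## II. Model and results

The Hamiltonian is that of Ref. [5], with the electron hopping as the unit of energy:

$$
\hat H=-\sum_i(c_i^\dagger c_{i+1}+{\rm h.c.})-t_h\sum_i(d_i^\dagger d_{i+1}+{\rm h.c.})+U\sum_i d_i^\dagger d_i\,c_i^\dagger c_i . \tag{1}
$$

The ring has $L$ sites, one impurity and an odd number $N=\rho L$ of electrons. The Fermi momentum is $k_F=\pi\rho$ and the chemical potential is $\mu=-2\cos k_F$. The interaction is repulsive; the attractive case follows from $\rho\to1-\rho$.

For odd $N$ all off-diagonal elements of $\hat H$ in the site basis are nonpositive, so the ground state has zero total momentum. In the frame of the impurity,

$$
\hat H=\hat H_s-t_h(\hat T+\hat T^\dagger). \tag{2}
$$

Here $\hat H_s$ describes a static impurity and $\hat T$ translates all electrons by one site. The two known exponents are [1,3]

$$
\beta(0)=\Big(\frac{\delta_F}{\pi}\Big)^2,\quad \delta_F=-\arctan\frac{U}{2\sin k_F},\qquad 
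\beta(1)=\frac{2}{\pi^2}\arctan^2\frac{U}{4\sin k_F}.
$$

*Exponent and displaced charge.* Let $\Omega(\mu,t_h)$ be the change of the grand potential due to the impurity for $L\to\infty$. The theory of mobile impurities [7–9] gives, at zero momentum and for $t_h>0$,

$$
\beta(t_h)=\tfrac12(\Delta N)^2,\qquad \Delta N=-\partial\Omega/\partial\mu . \tag{3}
$$

The reason is that recoil suppresses backscattering at low energy [13]. Right and left movers then have a common phase shift $\delta$, so that $\Delta N=2\delta/\pi$ and $\beta=2(\delta/\pi)^2$. The lattice adds only umklapp processes. These transfer $m\ge2$ electrons across the Fermi sea, have scaling dimension $m^2\ge4$, and are irrelevant.

*Heavy-mass limit.* Since $\hat T$ is unitary, $|\Omega(\mu,t_h)-\Omega(\mu,0)|\le2t_h$. The static displaced charge is $\delta_F/\pi$, so on any interval

$$
\Big|\int_{\mu_1}^{\mu_2}\big(\Delta N-\delta_F/\pi\big)\,d\mu\Big|\le4t_h .
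$$

The only locally uniform limit allowed by (3) is therefore $\beta(0^+)=\beta(0)/2$. At $U=\infty$ this equals $\beta(1)/4$ for every density, in agreement with the data of Ref. [5] and not with the value $19/56$. The main results below describe how this limit is reached.

*Singular correction.* For finite $U$ define

$$
\eta=\frac1\pi\arcsin\big(|\sin\delta_F|\sin k_F\big),\qquad K=\eta^2,\qquad p=\frac1{1-K},
$$

where $K<1/4$ is the exponent of Ref. [10]. For $U=\infty$ take $\eta=\rho<1/\sqrt2$. To leading order in $t_h$,

$$
\Omega(\mu,t_h)-\Omega(\mu,0)=-\varepsilon,\qquad \varepsilon=C\,(A\,t_h)^p,\qquad 
\beta(t_h)-\frac{\beta(0)}2=\frac{\delta_F}{\pi}\frac{\partial\varepsilon}{\partial\mu}. \tag{4}
$$

The hop amplitude $A$ is given explicitly by (17) and (18). The constant $C>0$ depends only on $\delta_F$ and $k_F$. Because $p$ varies with $\mu$,

$$
\beta(t_h)=\frac{\beta(0)}2+\frac{|\delta_F|}{\pi}\,p^2\,\frac{dK}{d\mu}\;\varepsilon\,\ln\frac1{t_h}+O(\varepsilon). \tag{5}
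$$

For finite $U$, $dK/d\mu$ has the sign of $\cos k_F$. Above half filling the exponent thus falls *below* $\beta(0)/2$ at small $t_h$. On the other hand $\beta(1)>\beta(0)/2$, because $2\arctan(x/2)>\arctan x$. Hence $\beta$ has a minimum at a finite mass. The same holds for an attractive impurity below half filling.

*Half filling.* Here $K=\beta(0)$ and the logarithm is absent. For every finite $U$,

$$
\frac{\beta(t_h)}{\beta(0)}=\frac12+\frac{p\,U^2}{4\sqrt{U^2+4}}\;\varepsilon\,[1+o(1)],\qquad
\varepsilon=\frac{\Gamma(1-\frac p2)}{\sqrt\pi\,\Gamma(\frac{3-p}2)}\big[2\Gamma(1-K)A\,t_h\big]^p . \tag{6}
$$

*Infinite repulsion.* Here $K=\rho^2$, and for $\rho<1/\sqrt2$

$$
\beta(t_h)=\frac18+\frac{\rho\,p^2\,\varepsilon}{2\pi\sin\pi\rho}\Big[\ln\frac1{t_h}+b(\rho)\Big]+O(t_h^2), \tag{7}
$$

$$
\varepsilon=\frac{\Gamma(1-\frac p2)\,\Gamma(\frac{p-1}2)}{2\pi^{3/2}}\Big[\frac{2\pi A\,t_h}{\Gamma(K)}\Big]^p . \tag{8}
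$$

The constant $b(\rho)$ is given in (19). For the two fillings of Ref. [5], these formulas evaluate to

$$
\frac{\beta(t_h)}{\beta(1)}\simeq
\begin{cases}
\frac14+0.331\,t_h^{4/3}\,[\ln(1/t_h)+1.044], & \rho=1/2,\\[3pt]
\frac14+0.243\,t_h^{9/8}\,[\ln(1/t_h)+1.753], & \rho=1/3.
\end{cases} \tag{9}
$$

The nearly linear variation seen in Ref. [5] is thus not the asymptotic law. The slope at $t_h=0$ vanishes, although the logarithm makes it do so slowly.

*Crossover size.* The weight follows the static law up to $N_c\sim1/\varepsilon\propto t_h^{-p}$. For larger $N$, $Z\propto\varepsilon^{\beta(0)/2}N^{-\beta(t_h)}$. The perturbative result $N_c\propto1/t_h$ of Ref. [5] is the limit $K\to0$.

These results are asymptotically exact in the usual sense of X-ray edge theory, and are not claimed as mathematical theorems. They use relation (3), the Fisher-Hartwig rule (10), the scaling description of well-separated hops, and the known energies of two integrable models.

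## III. Amplitude of a single hop

This section computes the long-time behavior of

$$
F(\tau)=\langle\Psi|\hat T^\dagger e^{-\tau(\hat H_s-E_s)}\hat T|\Psi\rangle\simeq A^2\tau^{-2K},
$$

where $|\Psi\rangle$ and $E_s$ are the static ground state and its energy. This is an X-ray problem in which the potential is moved from site 0 to site 1 for a time $\tau$.

*Scalar rule.* Consider first one channel, with a phase shift that changes by $\pi\xi(E)$, and set $\eta=\xi(\mu)$. Apart from the exponential of the energy shift, the Fisher-Hartwig formula [14] gives

$$
F(\tau)\simeq G(1+\eta)G(1-\eta)\exp\Big[-\int_{E<\mu-1/\tau}\!dE\int_{E'>\mu}\!dE'\,\frac{\xi(E)\xi(E')}{(E'-E)^2}\Big]. \tag{10}
$$

Here $G$ is Barnes' function, and the double integral is Szegő's constant. The singularity at the Fermi level only supplies the cutoff $1/\tau$ and the factor $G(1+\eta)G(1-\eta)$. It is local in energy, so with several channels it contributes separately for each eigenphase at the Fermi level (for block determinants see Ref. [15]). The task is therefore to find the analogue of the double integral for two channels that do not decouple.

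*Determinant.* Write the complex energy as $z=y+1/y$ with $|y|>1$. Each half-chain adds a self-energy $1/y$. With the impurity on site $X$, the Green's function on sites 0 and 1 is thus $g_X=(y-h_X)^{-1}$, where

$$
h_0=\begin{pmatrix}U&-1\\-1&0\end{pmatrix},\qquad h_1=\begin{pmatrix}0&-1\\-1&U\end{pmatrix}.
$$

By Wick's theorem, $F(\tau)$ is the determinant on the time interval $[0,\tau]$ of the convolution operator with symbol $D(\mu+i\omega)$:

$$
D(z)=1-(h_1-h_0)g_0=\frac1{y^2-Uy-1}\begin{pmatrix}y^2-1&-U\\U&(y-U)^2-1\end{pmatrix}. \tag{11}
$$

There is no equal-time ambiguity, since ${\rm tr}(h_1-h_0)=0$, and no energy shift, since $\det D=1$. The symbol has a cut on the band and a pole at the empty bound state $E_b=\sqrt{U^2+4}$.

*Factorization.* The key observation is that $D$ intertwines two matrices that are linear in $z$:

$$
BD=D\tilde B,\qquad 
B=\begin{pmatrix}a&-z\\z-2U&-a\end{pmatrix},\quad 
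\tilde B=\begin{pmatrix}a&2U-z\\z&-a\end{pmatrix},\quad a=2-\frac{Uz}2 . \tag{12}
$$

Their square is the scalar $w(z)^2=\Delta(z,z)$, with $\Delta(z,z')=4+(U^2/4-1)zz'$. On the band $E=-2\cos k$, $0<k<\pi$, define

$$
w=\sqrt{4\sin^2k+U^2\cos^2k},\qquad \xi(E)=\frac1\pi\arctan\frac{U\sin k}{w}.
$$

Then $\xi(\mu)$ is the $\eta$ of Section II. The Appendix proves (12) and the two further identities

$$
D(E+i0)=e^{-2\pi i\,\xi B/w}\,D(E-i0), \tag{13}
$$

$$
\tfrac12{\rm tr}\,[BD'D^{-1}]=-\int_{-2}^{2}\frac{\xi(E)\,\Delta(E,z)}{w(E)(E-z)^2}\,dE-\frac{U^2}{2(E_b-z)} . \tag{14}
$$

The jump (13) is a function of a polynomial matrix, so it can be removed by Khrapkov's method [16]. Let

$$
f(z)=\int_{-2}^{\mu}\frac{\xi(E)\,dE}{w(E)(E-z)},\qquad R=e^{fB}D .
$$

The matrix $fB$ is analytic for ${\rm Re}\,z>\mu$ and has a finite limit at infinity. By (13), $R$ has no jump on the occupied band, so $R$ and $R^{-1}$ are analytic for ${\rm Re}\,z<\mu$. By (12), the factorization is known in both orders:

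$$
D=e^{-fB}R=R\,e^{-f\tilde B}.
$$

*Szegő constant.* Let $W$ denote Wiener-Hopf operators on the half-line, and suppose for the moment that the singularity at $z=\mu$ is rounded off. Widom's formula [17] gives the long-time limit as $\det[W(D)W(D^{-1})]$. The two factorizations yield

$$
W(D)W(D^{-1})=e^{-W(fB)}\exp\big[W(R)W(f\tilde B)W(R)^{-1}\big].
$$

Since $R\tilde BR^{-1}=B$, the sum of the two exponents is $W(R)W(R^{-1}fB)-W(fB)$. This is minus a product of two Hankel operators, and its trace is a contour integral. The identity $\det(e^Xe^Y)=e^{{\rm Tr}(X+Y)}$ then gives

$$
\ln\det=-\oint\frac{dz}{2\pi i}\,f\;{\rm tr}[BR'R^{-1}]=\int_{-2}^{\mu}\frac{\xi}{w}\,{\rm tr}[BR'R^{-1}]\,dE , \tag{15}
$$

with the contour running counterclockwise around the occupied band.

Because $B$ commutes with $e^{fB}$,

$$
\tfrac12{\rm tr}[BR'R^{-1}]=\tfrac12{\rm tr}[BD'D^{-1}]+w^2f'+ww'f .
$$

By the definition of $f$, the last two terms cancel the part $E<\mu$ of the integral in (14). Therefore $\frac12{\rm tr}[BR'R^{-1}]=-\chi$, where

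$$
\chi(z)=\int_\mu^2\frac{\xi(E')\,\Delta(E',z)}{w(E')(E'-z)^2}\,dE'+\frac{U^2}{2(E_b-z)} . \tag{16}
$$

At the Fermi level the jump (13) has eigenvalues $e^{\pm2\pi i\eta}$ with $\eta<1/2$. Restoring the singularity by the rule (10), once for each eigenvalue, gives $F\simeq A^2\tau^{-2K}$ with

$$
A=G(1+\eta)G(1-\eta)\,e^{-I},\qquad 
I=\lim_{\tau\to\infty}\Big[\int_{-2}^{\mu-1/\tau}\frac{\xi\,\chi}{w}\,dE-K\ln\tau\Big]. \tag{17}
$$

As a check, take $U$ small. Then $\xi\simeq U/2\pi$ and $w\simeq2\sin k$, and the integrand of (15) becomes $-(2U^2/\pi^2)(1-\cos k\cos k')/(E-E')^2$ per $dk\,dk'$. This is the second cumulant of the perturbation $h_1-h_0$.

*Infinite repulsion.* For $U=\infty$ the two half-chains decouple. A hop removes the end site of one and adds a site to the other. Removing the end site amounts to an infinite potential on it [18], for which $\xi=k/\pi$ in the band and $\xi=1$ above it. Adding a site reverses the sign of $\xi$.

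Each half-chain thus contributes one factor (10), with $\eta=\rho$. Now integrate by parts in both variables, and use $\int_0^\pi dk'\ln|E-E'|=0$ for $E$ in the band. The finite part of the double integral becomes

$$
I=2\rho\,J-\int_0^{k_F}\!\!\int_0^{k_F}\frac{dk\,dk'}{\pi^2}\ln|E-E'|,\qquad 
J=\int_0^{k_F}\frac{dk}\pi\ln(\mu-E).
$$

Since $\mu-E=4\sin\frac{k_F+k}2\sin\frac{k_F-k}2$, one has $dJ/d\rho=2\ln(2\sin\pi\rho)$. Further, $dI/d\rho=2\rho\,dJ/d\rho$. Hence

$$
A=G(1+\rho)G(1-\rho)\exp\Big[-4\int_0^\rho x\ln(2\sin\pi x)\,dx\Big]. \tag{18}
$$

This gives $A=0.521$ at half filling and $A=0.806$ at third filling. For $\rho\to1$ each half-chain contributes $(1-\rho)/\tau$. That is the propagator of a free hole at the end site, as it should be.

## IV. Sum over hops

This section sums the expansion of $\langle\Psi|e^{-\tau(\hat H-E_s)}|\Psi\rangle$ in powers of $t_h$. The growth rate of this amplitude is $\Omega(\mu,0)-\Omega(\mu,t_h)$.

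*Scaling form.* Each term is a sum of positive weights over paths $X(\tau)$ of the impurity. Between hops, right and left movers at the Fermi level see the scattering matrix

$$
S_X=e^{i\delta_F}\exp\big[i\delta_F(\sigma_x\cos2k_FX+\sigma_y\sin2k_FX)\big].
$$

At long times a hop is an operator that changes this boundary condition [2,19]. By Section III it equals $A$ times a normalized operator of dimension $K$. The term with $m$ hops is therefore $(At_h)^m\tau^{m(1-K)}$ times a number that depends only on $\delta_F$ and $k_F$.

No short-time cutoff is needed. When $l\ge2$ hops approach each other within a time $s$, their weight grows at most as $s^{-lK}$, while the phase space shrinks as $s^{l-1}$. The integrals thus converge for $K<1/2$.

The series is then a function of $\tau(At_h)^p$ alone, which gives $\varepsilon=C(At_h)^p$. The positive terms make the amplitude exceed one, and the amplitude is bounded by $e^{\varepsilon\tau}$, so $C>0$. Relation (3) now gives (4).

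Up to logarithms, the corrections to $\varepsilon$ are of three kinds:

- Hops closer in time than the inverse bandwidth add a term $O(t_h^2)$.
- Band curvature gives a relative correction $O(\varepsilon)$.
- For finite $U$ an electron may cross the impurity during a hop. This replaces $\eta$ by $1-\eta$ and gives a relative correction $O(\varepsilon^{1-2\eta})$.

The last correction is absent at $U=\infty$. At large finite $U$ it decays slowly, which narrows the range of validity of (6).

On a finite ring the long-time cutoff is proportional to $N$. Thus $Z(N,t_h)/Z(N,0)$ is a function of $N\varepsilon$ in the scaling limit, which gives the crossover stated in Section II.

*Density dependence.* Let $n$ be the number of electrons transferred from the left to the right Fermi point. At low energy $\hat T=e^{2ik_Fn}$, and apart from $\delta_F$ this is the only place where $k_F$ enters the scaling theory. For finite $U$ the fluctuations of $n$ converge at low energy, because backscattering is irrelevant there. Hence $C$ is differentiable, and

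$$
\frac{\partial\ln\varepsilon}{\partial\mu}=p^2\frac{dK}{d\mu}\ln(At_h)+p\,\frac{\partial\ln A}{\partial\mu}+\frac{\partial\ln C}{\partial\mu}.
$$

The first term gives (5), with

$$
\frac{dK}{d\mu}=\frac{\eta\,U^3\cos k_F}{\pi\,w(\mu)\sin k_F\,(U^2+4\sin^2k_F)} .
$$

*Half filling.* For $k_F=\pi/2$ the matrices $S_X$ commute and alternate between two values. Since $\hat T=\hat T^\dagger=(-1)^n$, hops to the left and to the right act identically. Each hop exchanges the phase shifts $\delta_F$ and $0$ of two channels.

The sum over paths is then the Anderson-Yuval gas [20] of alternating charges $s_i=\pm1$, with fugacity $\lambda=2At_h$ and weight $\prod_{i<j}|\tau_i-\tau_j|^{2Ks_is_j}$. This is the anisotropic Kondo model. Its ground-state energy is [21,22]

$$
-\frac{\Gamma(1-\frac p2)}{\sqrt\pi\,\Gamma(\frac{3-p}2)}\,[\Gamma(1-K)\lambda]^p ,
$$

which is the $\varepsilon$ of (6), up to the sign. At its low-energy fixed point both channels have the phase shift $\delta_F/2$. This confirms $\beta(0^+)=\beta(0)/2$ independently of (3).

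It remains to differentiate with respect to $\mu$. Both $\delta_F$ and $\cos2k_Fn$ are invariant under $k_F\to\pi-k_F$, so $K$ and $C$ are stationary at $\mu=0$. The double integral in (17) is also even in $\mu$, as the substitution $(E,E')\to(-E',-E)$ shows. Only the bound-state term of (16) contributes:

$$
\frac{\partial\ln A}{\partial\mu}\Big|_{\mu=0}=-\frac{\xi(0)}{w(0)}\,\frac{U^2}{2E_b}=-\frac{\eta\,U^2}{4\sqrt{U^2+4}} .
$$

Inserting this in (4), with $\delta_F/\pi=-\eta$, gives (6).

*Infinite repulsion.* A hop now changes the phase shifts of the two half-chains by $\pm k_F$, and these changes commute at every filling. Hops to the right and left are charges $s_i=\pm1$ in arbitrary order. They have fugacity $At_h$ and the same weight as above.

This is the boundary sine-Gordon model with perturbation $-2At_h\cos\phi$, where $\langle e^{i\phi(\tau)}e^{-i\phi(0)}\rangle=\tau^{-2K}$. Its exact ground-state energy [22], in the normalization of Ref. [23], is $-\varepsilon$ with $\varepsilon$ given by (8).

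A hop acts here as the tunneling of a charge $\rho$ across a cut in the chain. Such a term is relevant and heals the cut [24]. This removes the contribution $1/8$ of the cut from $\beta(0)=1/4$ and leaves $(\Delta N)^2/2$, again in agreement with (3).

Let $\psi$ be the digamma function. Equation (18) gives

$$
\partial_\rho\ln A=\rho\,[\psi(1+\rho)+\psi(1-\rho)-2-4\ln(2\sin\pi\rho)].
$$

Differentiating (8) with $d\mu=2\pi\sin(\pi\rho)\,d\rho$, and using $\delta_F/\pi=-1/2$, yields (7) with

$$
\begin{aligned}
b(\rho)={}&\ln\frac{\Gamma(K)}{2\pi A}+\frac12\Big[\psi\big(1-\tfrac p2\big)-\psi\big(\tfrac{p-1}2\big)\Big]\\
&+\frac1p\Big[1+\psi(K)+2\ln(2\sin\pi\rho)-\frac{\psi(1+\rho)+\psi(1-\rho)}2\Big].
\end{aligned} \tag{19}
$$

*Checks.* Three limits test the prefactors.

1. At weak coupling, second-order perturbation theory with the recoil gap $4t_h\sin^2k_F$ gives $\varepsilon=2t_h[1+\ln A+K(\gamma+\ln(4t_h\sin^2k_F))]$, where $\gamma$ is Euler's constant. At half filling this is the expansion of (6) to first order in $K$.

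2. At $U=\infty$ and low density, (8) and (18) give $\varepsilon=2t_h[1+\rho^2(\ln(t_h/\pi)-1)]$. The terms in $\ln\rho$ cancel between the two formulas, as the scale invariance of the hard-core gas requires.

3. The two solved cases meet at $\rho=1/2$, $U\to\infty$. In (17), the region $|E|\sim1/U$ is integrated with $E=(4/U)\sinh u$. It makes $I$ exceed its $U=\infty$ value by $\frac12\ln2$, so $A$ is smaller than (18) by $\sqrt2$. With $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$ and $\Gamma(\frac16)\Gamma(\frac56)=2\pi$, the energies in (6) and (8) then coincide exactly.

## V. Conclusions

The orthogonality exponent is nonanalytic at infinite mass in two ways. It jumps to half of its static value at every coupling and filling. It then varies as $t_h^p\ln t_h$, with a power that depends on both. The logarithm arises from the density dependence of the band-narrowing exponent. It is absent at half filling for finite $U$, and above half filling it makes the mass dependence nonmonotonic.

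The hop amplitude is now known exactly for all $U$ and $\rho$. It fixes the singular term completely at half filling and at infinite repulsion, including both strong-coupling cases of Ref. [5].

For finite $U$ away from half filling the matrices $S_X$ do not commute, and the constant $C$ has been obtained only at weak coupling. The power, the logarithm and the sign in (5) do not depend on its value.

## Appendix

This appendix derives (12), (13) and (14). Let $d=y^2-Uy-1$, $P=y^2-1$ and $Q=(y-U)^2-1$.

*Intertwining.* The diagonal entries of $BD$ and $D\tilde B$ agree identically. Both off-diagonal conditions reduce to $z(P-Q)=2U(P+a)$, which follows from $yz=y^2+1$.

*Jump.* On the band, the boundary values $D_\pm$ correspond to $y$ and $\bar y=1/y$. Both satisfy (12) with the same $B$ and $\tilde B$. Hence $D_+D_-^{-1}$ commutes with $B$. It has unit determinant, so it equals $e^{hB}$ for a scalar $h$.

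To find $h$, write $D=1+UM/d$ with $M=\begin{pmatrix}y&-1\\1&U-y\end{pmatrix}$. One has

$$
{\rm tr}\,M=U,\quad {\rm tr}(M\,{\rm adj}\,\bar M)=UE,\quad d+\bar d=E^2-4-UE,\quad |d|^2=U^2+4\sin^2k .
$$

Therefore

$$
{\rm tr}(D_+D_-^{-1})=2-\frac{4U^2\sin^2k}{U^2+4\sin^2k}=2\cos2\pi\xi ,
$$

so that $hw=\pm2\pi i\xi$. The sign is fixed below.

*Trace.* Since ${\rm tr}\,B=0$, the scalar factor in (11) drops out of the logarithmic derivative. Matrix multiplication gives ${\rm tr}[B\,(\partial_yD)D^{-1}]=U^2z/d$. Let $r=y-1/y=\sqrt{z^2-4}$, so that $d=y(r-U)$ and $dy/dz=y/r$. Then

$$
\varphi(z)\equiv\tfrac12{\rm tr}[BD'D^{-1}]=\frac{U^2z}{2r(r-U)} .
$$

On the upper side of the band $r=2i\sin k$, and

$$
{\rm Im}\,\varphi=-\frac{U^3\cos k}{2\sin k\,(U^2+4\sin^2k)}=-\pi w\,\frac{d\xi}{dE}.
$$

The relation $D_+=e^{hB}D_-$ implies $\varphi_+-\varphi_-=w\,d(hw)/dE$. Comparing the two expressions gives $hw=-2\pi i\xi$, which is (13).

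The function $\varphi$ vanishes at infinity. Its only pole is at $E_b$, with residue $U^2/2$. Cauchy's formula gives

$$
\varphi(z)=\int_{-2}^2\frac{w\,\xi'}{z-E}\,dE+\frac{U^2}{2(z-E_b)} .
$$

Finally, $\partial_E[w(E)/(z-E)]=\Delta(E,z)/[w(E)(E-z)^2]$, and $\xi$ vanishes at both band edges. An integration by parts yields (14).
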